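\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\bsq}{\hfill$\blacksquare$}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\erf}{erf}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\Large\bf How Many Pieces Does a Dissection Need?}

\vspace{.2in}
Claude. Autonomous unpublished manuscript

\vspace{.3in}
{\bf Abstract}
\end{center}

Let $P$ and $Q$ be equidissectable convex polytopes in $\RR^n$, $n\ge3$, and let $k$ be the least number of connected polytopes into which $P$ can be cut so as to form $Q$. There are two obvious lower bounds for $k$. One is the number $N$ of congruent copies of $Q$ needed to cover $P$. The other is the number $r$ of generators needed for a group of isometries under which $P$ is equivalent to a copy of $Q$. We prove that $k\le C^n(N+r)$ for an absolute constant $C$. This determines $k$ for every pair of convex polytopes, up to a factor depending only on the dimension. It follows that a zonotope with algebraic vertices, unit volume and bounded diameter can be dissected into a cube with a bounded number of pieces, however many faces it has. The corresponding statement in the plane is false. It also follows that every lattice Voronoi cell, every convex fundamental domain of a crystallographic group and every Hill simplex can be dissected into a brick with $C^n$ pieces. Some Voronoi cells require exponentially many.

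\medskip
Keywords: dissections, number of pieces, Hilbert's third problem, zonotopes, Voronoi cell, Hill simplices, flows

\medskip
2020 Mathematics Subject Classification: 52B45 (52C17, 52C22)

\section{Introduction}

For convex polytopes $P$ and $Q$ in $\RR^n$, let $k(P,Q)$ be the least number of pieces in a dissection of $P$ into $Q$, each piece being a polytope with connected interior. Tarski~\cite{Tar} studied this number for polygons in 1931, and the search for small values of it is the main theme of the literature on dissections~\cite{Fred}. General results are scarce. Even the optimality of Dudeney's four-piece dissection of a triangle into a square, among polygonal dissections without reflections, was proved only in 2024~\cite{DKU}.

In higher dimensions the existing bounds come from explicit constructions. Hadwiger~\cite{Had} showed that the Hill simplices are equidissectable with a cube. Sloane and Vaishampayan~\cite{SV}, extending a construction of Sch\"obi, dissected them into a rectangular parallelepiped (a ``brick'') using at most $n!$ pieces. Their tool, the Two Tile Theorem, applies when $P$ and $Q$ are tiles for the same group; see also \cite{CV}. To pass from one group to another one composes dissections, and then the numbers of pieces multiply.

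Suppose that $P$ is cut into $k$ pieces which are carried into $Q$ by isometries $g_1,\ldots,g_k$. The copies $g_i^{-1}Q$ cover $P$. Also, the pieces can be carried into $g_1^{-1}Q$ by a group with the $k-1$ generators $g_1^{-1}g_i$. This suggests two definitions.
\begin{itemize}
\item $N(P,Q)$ is the least number of congruent copies of $Q$ that cover $P$.
\item $r(P,Q)$ is the least number of generators of a group $\Gamma$ of isometries such that $P$ is $\Gamma$-equivalent to a congruent copy of $Q$ (see the Notation below).
\end{itemize}
Thus $k\ge N$ and $k>r$. The main result of this paper (Theorem~\ref{main}) is that in three or more dimensions there is no further obstruction:
$$
\tfrac12\,(N+r)\;\le\; k\;\le\; C^n\,(N+r),
$$
where $C$ is an absolute constant. Neither $N$ nor $r$ can be omitted.

The invariant $r$ is often very small. For example, $r\le7$ whenever $P$ and $Q$ have algebraic vertices and are equidissectable by translations (Theorem~\ref{gens}). In such cases the number of faces has no effect on the order of magnitude of $k$. The plane behaves differently: Kranakis, Krizanc and Urrutia~\cite{KKU} showed that at least $m/4$ polygonal pieces are needed to dissect a regular $m$-gon into a square, for large $m$. By our result a right prism of unit height over a regular $2m$-gon of unit circumradius can be dissected into a cube with a number of pieces that is bounded independently of $m$.

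When $n$ is large, the theorem shows that all lattice Voronoi cells, all convex fundamental domains of crystallographic groups and all Hill simplices can be dissected into bricks with $C^n$ pieces (Theorem~\ref{apps}). For Voronoi cells we show that exponential growth cannot be avoided.

The plan of the proof comes from Laczkovich's solution of the circle-squaring problem~\cite{Lac}, in the form given to it by Marks and Unger~\cite{MU}. One passes to a torus, constructs a bounded flow by averaging over translations, rounds it to integers, and reads off a matching. (Marks and Unger have also announced a version that uses algebraic translations~\cite{MU2}. Polytopal dissections by dense groups of translations were studied by Grepstad and Lev~\cite{GL}, without counting pieces.) The circle-squaring constructions are infinite and their pieces are not polytopes, so three further ideas are needed here. In Section~\ref{S2} the work of each generator of $\Gamma$ is compressed into a few tiny connected pieces, somewhat as in the theory of cost~\cite{Gab}. In Section~\ref{S3} the flow is reduced and rounded in finitely many steps. After the main construction in Section~\ref{S4}, the remaining pieces are made connected by thin tubes in Section~\ref{S5}. The applications are in Section~\ref{S6}.

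A note about what is not claimed. Our pieces are not convex, they may be linked with one another, and we do not bound their numbers of faces. Unlike the dissections of \cite{SV}, ours do not come with a fast algorithm. The constant $C$ has not been optimized.

\medskip
\noindent{\bf Notation.}
A polytope is a finite union of $n$-simplices, and it is called connected if its interior is connected. Sets of measure zero are ignored, in particular in suprema of functions. Let $[P]$ be the indicator function of $P$, and let $\sF$ be the additive group generated by these functions. An invertible affine map acts on $\sF$ by $g[P]=[gP]$. For a group $\Gamma$ of such maps, $\sI(\Gamma)$ is the subgroup generated by all $(1-g)F$ with $g\in\Gamma$, $F\in\sF$. Since $1-gh=(1-g)h+(1-h)$ and $1-g^{-1}=-(1-g)g^{-1}$, we have
\begin{equation}\label{gen}
\sI(\Gamma)=\sum_j(1-\gamma_j)\sF \quad\text{if the $\gamma_j$ generate $\Gamma$.}
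\end{equation}
We call $P$ and $Q$ \emph{$\Gamma$-equivalent} if $[P]-[Q]\in\sI(\Gamma)$. This certainly holds if they are equidissectable using elements of $\Gamma$. The letter $C$ denotes absolute constants, not always the same, and $n\ge3$ throughout.

\section{The ``Rack Lemma''}\label{S2}

In this section and the next, $\RR^n$ has a fixed system of affine coordinates, and $\TT:=\RR^n/\ZZ^n$. Let $\Delta:=\ZZ[\sqrt[3]2\,]^n$. This is a dense group of translations with $3n$ generators. A \emph{box} is a translate of a product of intervals whose lengths lie in $\ZZ[\sqrt[3]2\,]$. Let $\sJ\subset\sF$ be the group generated by $\sI(\Delta)$ and the indicator functions of boxes.

A polytope is a $\Gamma$-tile for a set $\Omega$ if its images under $\Gamma$ have disjoint interiors and their union is $\Omega$. We need the following result and two of its consequences.

\begin{theorem}[{Two Tile Theorem, \cite[Theorem 1]{SV}}]\label{two}
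Two polytopes that are $\Gamma$-tiles for the same set are equidissectable using elements of $\Gamma$.
\end{theorem}

\noindent{\bf Example 1.}
\emph{Two parallelepipeds of equal volume are equivalent under a group generated by $2n^2$ translations.}
Replacing an edge $b_1$ by $b_1+\lambda b_2$ gives a second tile for the same infinite prism, the group being generated by $b_2$. By Gaussian elimination, a matrix of determinant $1$ is a product of at most $n^2+n$ such shears. One more translation brings the base vertices together.

\medskip
\noindent{\bf Example 2.}
\emph{The group $\sJ/\sI(\Delta)$ is generated by $3^n$ boxes, and $(1-\tau)\sJ\subset\sI(\Delta)$ for every translation $\tau$.}
Two translates of a box are tiles for the same lattice, which is contained in $\Delta$. This gives the second assertion. The class of a box therefore depends only on its side lengths, and it is additive in each of them. So the boxes with sides in $\{1,\sqrt[3]2,\sqrt[3]4\}$ generate.

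\medskip
We next define a measure of how far a function is from being equidistributed. For $f$ on $\RR^n$ or $\TT$, let $\omega(f,\rho)$ be the integral over $x$ of the oscillation of $f$ on $x+[-\rho,\rho]^n$. This is subadditive in $f$, and it does not increase when a function on $\RR^n$ is periodized (summed over $\ZZ^n$). If $Z$ is a convex polytope contained in a coordinate cube of side $\lambda\ge\rho$, then
\begin{equation}\label{osc}
\omega([Z],\rho)\le 2\big((\lambda+2\rho)^n-\lambda^n\big)\le 4^n\lambda^{n-1}\rho .
\end{equation}
Indeed, the layer outside $Z$ has volume at most $(\lambda+2\rho)^n-\lambda^n$, by the monotonicity of mixed volumes. The layer inside $Z$ is covered by prisms over the facets, whose total volume is the linear term in the volume of the outer layer.

The number $\theta:=\sqrt[3]2-1$ is a unit whose two complex conjugates have modulus $\theta^{-1/2}$. Hence the coordinates of $\theta^i$ in the basis $1,\sqrt[3]2,\sqrt[3]4$ are at most $C\theta^{-i/2}$ in absolute value. Expanding a real number greedily in powers of $\theta$, with digits at most $3$, we see that every open subinterval of $[0,1]$ of length $\rho$ contains a number $a+b\sqrt[3]2+c\sqrt[3]4$ with integers $a,b,c$ and $|b|,|c|\le C\rho^{-1/2}$.

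Let $t_1,\ldots,t_{2n}$ be the translations of $\TT$ by $\sqrt[3]2$ and $\sqrt[3]4$ along the coordinate axes. For $j\ge1$, divide $\TT$ into $2^{jn}$ equal cubes, and choose inside each a point
\begin{equation}\label{words}
\prod_a t_a^{k_a},\qquad |k_a|\le C\,2^{j/2}.
\end{equation}
Let $\mu_j$ be the average of these $2^{jn}$ translations, and let $\mu_0:=1$. Comparing $f$ with its mean on each small cube gives
\begin{equation}\label{disc}
\Big\|\mu_jf-\int f\,\Big\|_\infty\le\omega(f,2^{-j}).
\end{equation}
The \emph{cost} of a function on $\TT$ is
$$
\|f\|_*:=\sum_{j\ge0}2^{j/2}\,\Big\|\mu_jf-\int f\,\Big\|_\infty ,
$$
and the cost of an element of $\sF$ is that of its periodization. This is a translation-invariant seminorm. If $\|f-\int f\|_\infty\le\alpha$ and $\omega(f,\rho)\le\beta\rho$ for $\rho\le1$, then summing two geometric series gives
\begin{equation}\label{interp}
\|f\|_*\le\sum_j\min(\alpha2^{j/2},\beta2^{-j/2})\le7\sqrt{\alpha\beta}.
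\end{equation}

The next lemma says that, modulo $\sJ$, any function, however complicated, can be replaced by $2n$ tiny connected polytopes of bounded cost. We call them \emph{racks}.

\begin{lemma}[Rack Lemma]\label{rack}
Let $F\in\sF$, let $U_1,\ldots,U_{2n}$ be open balls, and let $g_1,\ldots,g_{2n}$ be invertible affine maps. There are connected polytopes $Y_i\subset U_i$, with connected complements, such that
$$
F-\sum_i[Y_i]\in\sJ,\qquad \|[Y_i]\|_*\le2,\qquad \|[g_iY_i]\|_*\le2 .
$$
\end{lemma}

\noindent{\bf Proof.}
Let $s$ be a small power of $\theta$. The cubes of the grid $s\ZZ^n$ are boxes. In this proof implied constants may depend on everything except $s$, $\rho$ and $j$.

Fix an arrangement of hyperplanes on whose regions $F$ is constant. On each grid cube, subtract from $F$ its minimum on that cube. This changes $F$ by an element of $\sJ$, and leaves zero on all but $O(s^{1-n})$ cubes. What remains is a sum, with repetitions, of $O(s^{1-n})$ \emph{fragments}, each the intersection of a grid cube with a region. When $s$ is small no region fits inside a grid cube, so each fragment has a facet lying in one of the $2n$ facets of its cube. Sort the fragments into $2n$ classes accordingly.

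We build one rack from each class. By symmetry it is enough to treat the fragments that rest on the bottom of their cube. Choose $\ell=O(s^{1/n-1})$ so that there are at most $\ell^n$ of them. Take the wall and the $\ell$ shelves
$$
[-s,0]\times[0,3\ell s]^{n-1},\qquad [0,3\ell s]^{n-1}\times[3is,(3i+1)s]\quad(0\le i<\ell).
$$
Using translations in $s\ZZ^n\subset\Delta$, put the fragments into distinct cubes of the form
$$
s\,(3i_1+1,\ldots,3i_n+1)+[0,s]^n,\qquad 0\le i_1,\ldots,i_n<\ell .
$$
Each fragment is convex, stands on a shelf, and touches nothing else. So the union $Y$ of the wall, the shelves and the fragments is connected and has connected complement. Its diameter is $O(s^{1/n})$, so for small $s$ an element of $\Delta$ moves it into the required ball. The wall and the shelves are boxes, and the first assertion follows.

The rack is a union of $O(s^{1-n})$ non-overlapping convex polytopes of diameter $O(s)$. For $\rho\le s$, (\ref{osc}) therefore gives $\omega([Y],\rho)=O(\rho)$. For $s\le\rho\le1$ we have $\omega([Y],\rho)=O((s^{1/n}+\rho)^n)=O(\rho)$. By (\ref{disc}), the $j$th term of $\|[Y]\|_*$ is $O(2^{-j/2})$, uniformly in $s$. On the other hand, for fixed $j$ and small $s$, a translate of $Y$ contains at most one of the points defining $\mu_j$, and so the $j$th term is at most $2^{j/2-jn}$. Hence
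$$
\limsup_{s\to0}\|[Y]\|_*\le\sum_{j\ge0}2^{j/2-jn}<2 .
$$
The same argument applies to $g_iY$.\bsq

\section{The ``Flow Lemma''}\label{S3}

Let $X:=\TT\times\ZZ/B\ZZ$ be a cyclic chain of $B$ tori. The translations $t_1,\ldots,t_{2n}$ act on each torus, and $t_0$ moves each torus to the next. For a function $e$ on $X$, let $e_b$ be its restriction to the $b$th torus. Let $\sF(X)$ consist of the $e$ for which every $e_b$ is the periodization of an element of $\sF$.

\begin{lemma}[Flow Lemma]\label{flow}
Let $e\in\sF(X)$. Suppose that $\int e_b=0$ and $\|e_b\|_*\le\eta$ for every $b$, and that $\sum_be_b$ is the periodization of an element of $\sI(\Delta)$. Then
\begin{equation}\label{div}
e=\sum_{a=0}^{2n}(1-t_a)G_a
\end{equation}
for some $G_a\in\sF(X)$ with $|G_a|\le C\eta+2n+1$.
\end{lemma}

\noindent{\bf Proof.}
First we find a solution with no bound. Let $G_0$ equal $e_1+\cdots+e_b$ on the $b$th torus for $1\le b<B$, and $0$ on the last. Then $e-(1-t_0)G_0$ is $\sum_be_b$ on the last torus and zero elsewhere. By (\ref{gen}) we can complete this to a solution $G_0,\ldots,G_{2n}$ of (\ref{div}). Note that $G_0$ has mean zero on every torus.

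Next we average. Put $\nu_j:=\mu_0\mu_1\cdots\mu_j$. By (\ref{disc}), we can choose $J$ so that on every torus each $\nu_JG_a$ is within $\frac12$ of the mean of $G_a$. By (\ref{words}) we can write
$$
1-\mu_{j+1}=\sum_{a\ge1}q_{a,j}(1-t_a),
$$
where $q_{a,j}$ is a real combination of translations whose coefficients have absolute sum at most $C2^{j/2}$. Put $q_a:=\sum_{j<J}q_{a,j}\nu_j$ for $a\ge1$, and $q_0:=0$. Since averaging does not increase the supremum norm,
$$
1-\nu_J=\sum_aq_a(1-t_a),\qquad |q_ae|\le C\max_b\sum_j2^{j/2}\|\mu_je_b\|_\infty\le C\eta .
$$
Let $H_{aa'}:=q_{a'}G_a-q_aG_{a'}$. All our operators commute, so (\ref{div}) gives
\begin{equation}\label{curl}
G_a-\sum_{a'}(1-t_{a'})H_{aa'}=q_ae+\nu_JG_a .
\end{equation}

Finally we round. Let $H'_{aa'}\in\sF(X)$ be obtained by rounding $H_{aa'}$ to a nearest integer, in such a way that $H'_{a'a}=-H'_{aa'}$. On each torus let $c_a$ be an integer nearest to the mean of $G_a$, so that $c_0=0$. Put
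$$
G'_a:=G_a-\sum_{a'}(1-t_{a'})H'_{aa'}-c_a .
$$
These functions still satisfy (\ref{div}), because $H'$ is antisymmetric and $(1-t_a)c_a=0$. By (\ref{curl}), $|G'_a|\le C\eta+2n+1$.\bsq

\medskip
To obtain functions of small cost we use random translations.

\begin{lemma}\label{shift}
Let $m\ge10^{3n}$. Suppose we are given at most $m$ convex polytopes $Z$, of total volume $v$, each contained in a unit coordinate cube. Then there are $u_Z\in\Delta$ such that the periodization $f$ of $\sum_Z[Z+u_Z]$ satisfies
$$
|f-v|\le2m^{2/3},\qquad \|f\|_*\le10\cdot2^nm^{5/6}.
$$
\end{lemma}

\noindent{\bf Proof.}
Put $\rho:=1/(4^nm)$. Let $f_Z^+(x)$ and $f_Z^-(x)$ be the supremum and infimum of the periodization of $[Z]$ on $x+[-\rho,\rho]^n$. They take values in $\{0,1\}$, and by (\ref{osc}) both $\sum_Z\int f_Z^\pm$ are within $1$ of $v$.

Choose the $u_Z$ independently and uniformly in $\TT$. For fixed $x$, Hoeffding's inequality~\cite{Hoe} shows that each of the events
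$$
\sum_Zf_Z^+(x-u_Z)>v+1+m^{2/3},\qquad \sum_Zf_Z^-(x-u_Z)<v-1-m^{2/3}
$$
has probability at most $\exp(-2m^{1/3})$. Since $2(4^nm)^n\exp(-2m^{1/3})<1$, there is a choice for which neither occurs at any point of the grid $\rho\ZZ^n/\ZZ^n$. Now move each $u_Z$ into $\Delta$, changing its coordinates by less than $\rho/2$. Every point of $\TT$ is within $\rho/2$ of the grid in each coordinate, so the first bound follows. The second follows from (\ref{osc}) and (\ref{interp}), with $\alpha=2m^{2/3}$ and $\beta=4^nm$.\bsq

\section{The main theorem}\label{S4}

We use two facts from convex geometry.

\smallskip
\noindent(A) Every convex body can be covered by $C^n$ translates of some ellipsoid of the same volume (Milman's theorem; see \cite{MP} for bodies that are not symmetric). Hence it can be covered by $C^n$ translates of some brick of the same volume.

\smallskip
\noindent(B) If $L\subset P$ are convex bodies, then $P$ can be covered by $C^n\vol P/\vol L$ translates of $L$. This is the covering bound of Rogers and Zong~\cite{RZ}, combined with the inequality $\vol(P-P)\le4^n\vol P$ of Rogers and Shephard~\cite{RS}.

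\begin{theorem}\label{main}
Let $P$ and $Q$ be convex polytopes in $\RR^n$, $n\ge3$, which are equidissectable, or merely equivalent under the group of all isometries. Then
$$
\max\{N(P,Q),\,r(P,Q)+1\}\;\le\;k(P,Q)\;\le\;C^n\big(N(P,Q)+r(P,Q)\big).
$$
\end{theorem}

\noindent{\bf Proof.}
The lower bound was noted in the Introduction. For the upper bound, replace $Q$ by a congruent copy such that $L:=P\cap Q$ has volume at least $\vol P/N$. This may require one more generator, so by (\ref{gen})
\begin{equation}\label{start}
[P]-[Q]=\sum_{j=1}^{r+1}(1-\gamma_j)F_j
\end{equation}
for some isometries $\gamma_j$ and $F_j\in\sF$. Put
$$
R:=2n(r+1)(1+3n+2n^23^n),\qquad B:=N+R .
$$
Let $W$ be the $n$th power of a large absolute constant, to be fixed in step (v).

\medskip
\noindent(i) \emph{Coordinates.}
Apply (A) to $L$, and choose affine coordinates in which the resulting brick is the unit cube. From now on volume is measured in these coordinates, and isometries are volume-preserving affine maps. The common volume $V$ of $P$ and $Q$ is at most $N$. By (A) and (B), the unit grid cuts each of $P$ and $Q$ into at most $A^nV$ convex \emph{cells}, where $A\ge1$ is an absolute constant. This property is preserved if one coordinate is multiplied by a positive integer. We may therefore assume that $BW\le V\le2BW$.

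\medskip
\noindent(ii) \emph{Blocks.}
Put $v:=V/B$ and $m:=\lceil2A^nW\rceil+1$. We divide $P$ into $B$ \emph{blocks}, each of volume $v$ and each consisting of at most $m$ cells, cutting some cells in the process.

To do this, add empty cells until there are exactly $B(m-1)$, and order the cells by volume. The $m-1$ smallest have total volume at most $v$, and the $m-1$ largest at least $v$. So some $m-1$ consecutive cells, together if necessary with a part of the next one cut off by a hyperplane, have volume exactly $v$. This is the first block. There remain $(B-1)(m-1)$ cells, and we repeat. Divide $Q$ in the same way.

\medskip
\noindent(iii) \emph{Labels and channels.}
Apply Lemma~\ref{shift} to each block of $P$ and of $Q$. A point $x$ in a cell $Z$ of the $b$th block receives the \emph{label} $(x+u_Z,b)\in X$. Call two labels \emph{adjacent} if they are equal or differ by some $t_a^{\pm1}$, $0\le a\le2n$.

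A \emph{channel} is a triple $(Z,Z',t)$, where $Z$ is a cell of $P$, $Z'$ is a cell of $Q$ and $t\in\RR^n$, such that the \emph{region} $Z\cap(Z'-t)$ has interior points and the labels of $x\in Z$ and $x+t\in Z'$ are adjacent throughout it. Given $Z$, there are at most $(4n+3)m$ choices for $Z'$ together with the class of $t$ modulo $\ZZ^n$. Each class has at most $2^n$ points in the interior of $Z'-Z$. So there are at most
\begin{equation}\label{count}
(4n+3)\,2^nm^2B
\end{equation}
channels. The final dissection will have one piece for each channel, and $R$ others.

\medskip
\noindent(iv) \emph{Removing the racks.}
There is a list of $(r+1)(3n+2n^23^n)$ translations $\tau_l$ such that, for all $j$,
\begin{equation}\label{tau}
(1-\gamma_j)\sJ\subset\sI(\Delta)+\sum_l(1-\tau_l)\sF .
\end{equation}
Indeed, for each $j$ we take the $3n$ generators of $\gamma_j\Delta\gamma_j^{-1}$, which account for $\gamma_j\sI(\Delta)$. For each of the $3^n$ boxes $K$ of Example~2 we add the translations that Example~1 provides for the pair $K$, $\gamma_jK$.

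Write down each $\gamma_j$ and each $\tau_l$ exactly $2n$ times, obtaining a list of length $R$. Let $\gamma$ be its $i$th entry. Choose cells $Z_i$ and $Z_i'$ in the $i$th blocks of $P$ and $Q$. Since $\Delta$ is dense, there is a $g_i\in\Delta\gamma$, different from the translations $t$ of all the channels, such that $g_iZ_i$ and $Z'_i$ overlap. Take a very small ball $U_i$ about a generic point of $Z_i\cap g_i^{-1}Z_i'$. Then for every channel $(Z,Z',t)$ the sets $U_i$ and $g_iU_i-t$ $(1\le i\le R)$ have pairwise disjoint closures, and these closures miss the boundary of its region.

Apply the Rack Lemma to each $F_j$, using the $2n$ pairs $(U_i,g_i)$ that belong to $\gamma_j$. Replacing $\gamma_j$ by $g_i$ changes $(1-\gamma_j)[Y_i]$ only by an element of $\sI(\Delta)$. So (\ref{start}) and (\ref{tau}) give
$$
[P]-[Q]-\sum(1-g_i)[Y_i]\equiv\sum_l(1-\tau_l)F'_l \pmod{\sI(\Delta)}
$$
for some $F'_l\in\sF$, where the sum on the left is over the racks built so far. Now apply the Rack Lemma to each $F'_l$, using the pairs that belong to $\tau_l$. This time no new error arises, by Example~2.

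We have obtained racks $Y_1,\ldots,Y_R$. Each will be a piece of the dissection, $Y_i$ being moved by the isometry $g_i$. Let $P'$ be $P$ with all $Y_i$ removed, and let $Q'$ be $Q$ with all $g_iY_i$ removed. Then
\begin{equation}\label{rest}
[P']-[Q']\in\sI(\Delta).
\end{equation}
For a channel $c=(Z,Z',t)$, let $\Omega_c$ be the set of $x$ in its region with $x\in P'$ and $x+t\in Q'$. This is a convex polytope from whose interior at most two racks have been removed. These lie in disjoint convex sets and have connected complements, so \emph{$\Omega_c$ is connected}.

\medskip
\noindent(v) \emph{The matching.}
Let $p(z)$ and $q(z)$ be the numbers of points of $P'$ and $Q'$ with label $z\in X$, and put $e:=p-q$. Each block has lost at most one rack, and corresponding blocks have lost the same volume. By Lemmas~\ref{rack} and \ref{shift},
$$
p\ge W-2m^{2/3}-1,\qquad \int e_b=0,\qquad \|e_b\|_*\le20\cdot2^nm^{5/6}+4 .
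$$
By (\ref{rest}), and since $u_Z\in\Delta$, the Flow Lemma applies. It gives a solution of (\ref{div}) with $|G_a|\le C2^nm^{5/6}$. Splitting $G_a=G_a^+-G_a^-$ into positive and negative parts, we can rewrite (\ref{div}) as
$$
p-\sum_a(G_a^++t_aG_a^-)\;=\;q-\sum_a(t_aG_a^++G_a^-)\;=:\;p_0 .
$$
Since $m\le4A^nW$, we have $p_0\ge W-Cn2^n(4A^nW)^{5/6}$. We fix $W$ so large that this is at least $4$ and that $W\ge10^{3n}$.

Now define a bijection $\sigma:P'\to Q'$. For each label $z$ and each $a$, send $G_a^+(z)$ points with label $z$ to points with label $t_az$, and send $G_a^-(z)$ points with label $t_az$ to points with label $z$. The remaining $p_0(z)$ points with label $z$ are sent to points with the same label; we call them \emph{stationary}. Points with the same label lie in different cells, so all choices can be made using a fixed ordering of the cells. Then $\sigma$ is a translation on each of finitely many polytopes, and every pair $(x,\sigma x)$ belongs to a unique channel.

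Let $A_c\subset\Omega_c$ be the set of points that use channel $c$. The $A_c$ and the racks form a dissection of $P$ into $Q$. By (\ref{count}) the number of pieces is at most $R+(4n+3)2^nm^2B\le C^n(N+r)$. However, the $A_c$ need not be connected. We repair this in the next section, without introducing any new piece.

\section{Connecting the pieces}\label{S5}

Threading a tube through $\Omega_c$ displaces material from other pieces. That material must be sent elsewhere, and it must itself end up connected. The stationary points allow us to arrange all this at once. We continue the proof of Theorem~\ref{main}.

\medskip
\noindent(vi) \emph{Exchanges.}
Let $c=(Z,Z',t)$ and $x\in\Omega_c\setminus A_c$. Put $x':=\sigma^{-1}(x+t)$. Choose a stationary point $x''$ with the label of $x+t$, and a stationary point $x'''$ with the label of $x$. Since $p_0\ge4$, we can make $x,x',x'',x'''$ distinct. The reassignment
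$$
x\mapsto\sigma x',\qquad x'\mapsto\sigma x'',\qquad x''\mapsto\sigma x''',\qquad x'''\mapsto\sigma x
$$
pairs only points with adjacent labels, and it makes $x$ use channel $c$.

All these choices can be made piecewise translations of $x$. Hence $\Omega_c\setminus A_c$ can be cut into finitely many convex polytopes $E$, each equipped with distinct vectors $h_1=0,h_2,h_3,h_4$ and channels $c_1=c,c_2,c_3,c_4$, with the following property. We have $E+h_l\subset\Omega_{c_l}$, and for any $T\subset E$ we obtain another dissection by transferring $T+h_l$ to channel $c_l$ for $l=1,\ldots,4$. By subdividing, we may assume that the four sets $E+h_l$ are disjoint. We call $E$, with these data, an \emph{exchange}, and $E+h_l$ a \emph{patch} of channel $c_l$. Several exchanges can be carried out simultaneously if the transferred sets do not overlap.

We also cut each $A_c$ into convex polytopes and regard each as a \emph{trivial} exchange, with itself as its only patch.

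Say that two patches of the same channel \emph{touch} if they lie on opposite sides of a hyperplane and share an $(n-1)$-dimensional set. The patches of $c$ with $l=1$ partition the connected polytope $\Omega_c$, so they form a connected graph under touching. Every other patch of $c$ overlaps one of these. Cut two such overlapping patches by a hyperplane through a common interior point, cutting the two exchanges accordingly. Then a part of one touches a part of the other. After doing this once for each of the original patches with $l>1$, \emph{all the patches of each channel form a connected graph under touching}.

\medskip
\noindent(vii) \emph{Tubes.}
For each touching pair choose a generic \emph{contact point} $z$ in the relative interior of the shared set. For each exchange $E$ choose a generic interior point $o_E$. Let $K_E$ consist of $o_E$ and the segments joining it to all the points $z-h$, where $z$ is a contact point chosen for a patch $E+h$. Let
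$$
T_E:=E\cap\big(K_E+[-\varepsilon,\varepsilon]^n\big).
$$
This is a connected polytope. We call $T_E+h$ the \emph{tube} in the patch $E+h$.

We claim that for small $\varepsilon$ no two tubes overlap. It is enough to consider two overlapping patches $E+h$ and $E'+h'$, which necessarily come from different exchanges. An outer end point of $K_E+h$ cannot equal one of $K_{E'}+h'$. If they come from different touching pairs, this is because the contact points are generic. If they come from the same pair, equality would make $E+h$ and $E'+h'$ a translate of that pair, and they would not overlap. Since $o_E$ and $o_{E'}$ are generic and $n\ge3$, it follows that $K_E+h$ and $K_{E'}+h'$ are disjoint. This proves the claim.

Carry out every nontrivial exchange $E$ on the set $T_E$. The new piece of channel $c$ consists of the tubes in all the patches of $c$, together with what is left of $A_c$. Tubes in touching patches share an $(n-1)$-dimensional set around the contact point. So, by (vi), the union of the tubes of $c$ is connected.

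It remains to show that what is left of a trivial patch $E$ is connected, since it contains the tube $T_E$. Cut $E$ by the facet hyperplanes of all the patches into convex polytopes $S$. The part removed from $S$ has the form $\{f\le\varepsilon\}$, where $f$ is the distance, in the maximum norm, to a finite union of segments. (If nothing is removed from $S$, there is nothing to prove for it.) As $n\ge3$, the set $\{f>0\}$ is connected in the interior of $S$.

The same holds for $\{f>\varepsilon\}$ when $\varepsilon$ is small. To see this, triangulate $S$ so that $f$ is affine on each simplex, and take $\varepsilon$ below all the positive values of $f$ at vertices. Gradually scale down the barycentric coordinates belonging to the vertices where $f=0$, and renormalize. This preserves open simplices, does not decrease $f$, and pushes any path in $\{f>0\}$ into $\{f>\varepsilon\}$.

Finally, neighbouring polytopes $S$ remain joined, because for small $\varepsilon$ the tubes do not cover their common facet. So every piece is connected, and the proof of Theorem~\ref{main} is complete.\bsq

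\section{Dissecting zonotopes and tiles into a brick}\label{S6}

To apply Theorem~\ref{main} we need bounds for $r$. A dissection may use a great many independent translations, but they can all be generated by a few rotations and one translation.

\begin{theorem}\label{gens}
Let $G\subset O(n)$ be generated by $s$ elements, and suppose that $P$ and $Q$ are equivalent under the group of isometries with linear part in $G$. If the coordinates of their vertices and the entries of $G$ lie in a field of transcendence degree $d$ over $\QQ$, then $r(P,Q)\le s+d+7$.
\end{theorem}

\noindent{\bf Proof.}
Write $[P]-[Q]=\sum_i\pm(1-g_i)[S_i]$ with simplices $S_i$. When the linear parts of the $g_i$ are fixed, this is a first-order condition on their translation parts and on the vertices of the $S_i$. By Tarski's transfer principle it has a solution over the real closure of the given field. By the primitive element theorem, and after clearing denominators, the coordinates of the translation parts then lie in a ring $\ZZ[x_1,\ldots,x_d,\alpha,1/f]$ with $d+2$ real generators.

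Divide these generators by powers of $2$ to bring them into $[-1,1]$. Consider the rotations of the first coordinate plane whose cosines are these $d+2$ numbers and $\frac14$. Let $\Gamma$ be generated by these $d+3$ rotations, by $G$, by three generators of the group of signed permutation matrices, and by the translation $e_1=(1,0,\ldots,0)$.

The set $\Lambda:=\{a\in\RR: ae_1\in\Gamma\}$ is an additive group containing $1$. Let $a\in\Lambda$, and let $w$ be the image of $ae_1$ under one of our rotations, with cosine $c$. Subtracting from $w$ its reflection in the first coordinate gives $2ca\in\Lambda$. So $\Lambda$ is closed under multiplication by $\frac12$ and by each of the $d+2$ generators, and therefore contains the ring. Permuting coordinates, we see that $\Gamma$ contains every $g_i$.\bsq

\medskip
Recall that a Hill simplex is the set of points $\sum\lambda_iv_i$, $1\ge\lambda_1\ge\cdots\ge\lambda_n\ge0$, where $v_1,\ldots,v_n$ are independent unit vectors making equal angles with one another. When they are orthogonal it is denoted by ${\mathcal O}_n$.

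\begin{theorem}\label{apps}
Let $n\ge3$.

\noindent{\rm(a)} A zonotope with algebraic vertices, volume $1$ and diameter $D$ can be dissected into a cube with at most $C^n(D+1)^n$ connected pieces.

\noindent{\rm(b)} Let $P$ be a convex polytope that is a fundamental domain of a crystallographic group (for example, the Voronoi cell of a lattice), or let $P$ be a Hill simplex. Then $N(P,Q)\le k(P,Q)\le C^nN(P,Q)$ for every brick $Q$ of the same volume, and $k(P,Q)\le C^n$ for some brick $Q$. For ${\mathcal O}_n$ this brick can be taken to be a cube.

\noindent{\rm(c)} For all large $n$ there is a lattice in $\RR^n$ whose Voronoi cell cannot be dissected into any brick with fewer than $1.03^n$ pieces.
\end{theorem}

\noindent{\bf Proof.}
(a) A zonotope can be cut into parallelepipeds~\cite{She}. By Example~1, each is equivalent under translations to a slab of the unit cube. So $r\le7$ by Theorem~\ref{gens}, and clearly $N\le(D+1)^n$.

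\smallskip
(b) We first show that $r(P,Q)\le Cn^4$. By Example~1 it is enough to do this for one parallelepiped $Q$. The dissection of a Hill simplex into a brick in \cite{SV} has $n-1$ stages, each using the powers of a single isometry, which settles that case.

Let $P$ be a fundamental domain for $\Gamma$, with point group $G$ and translation lattice $\Lambda$. Since $G$ embeds in $GL_n(\ZZ/3\ZZ)$, it has at most $2n^2$ generators. So $\Gamma$ has at most $3n^2$ generators, and is defined over a field of transcendence degree at most $Cn^4$. By Theorem~\ref{two} we may replace $P$ by a Dirichlet domain defined over this field.

Let $Q$ be one of $|G|$ equal parallel slabs of a fundamental parallelepiped of $\Lambda$. A suitable union of $|G|$ images of $P$ is a $\Lambda$-tile. Hence $|G|([P]-[Q])\in\sI(\RR^n\rtimes G)$. Now $\sF/\sI(\RR^n)$ is a vector space over $\QQ$, by the theorem of Jessen and Thorup~\cite{JT} and Sah~\cite{Sah}. So its quotient $\sF/\sI(\RR^n\rtimes G)$, the group of $G$-coinvariants, is one too. We may therefore cancel $|G|$ and apply Theorem~\ref{gens}.

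The first assertion now follows from Theorem~\ref{main}, and the second from (A). Finally, ${\mathcal O}_n$ is covered by $\binom{2n-1}{n}\le4^n$ cubes of side $1/n$, while the cube of the same volume has side $(n!)^{-1/n}\ge1/n$.

\smallskip
(c) Rogers~\cite{Rog} showed that there are lattice coverings by balls whose density is polynomial in $n$. So there is a Voronoi cell $P$ of volume $1$ inside the ball of radius $\varrho$ about the origin, where $\varrho^2=(1+o(1))n/(2\pi e)$. Let $Q$ be a brick, in any position, whose sides $a_i$ have product $1$. With $\lambda:=\pi e$,
$$
\vol(P\cap Q)\le e^{\lambda\varrho^2}\int_Qe^{-\lambda|x|^2}dx\le e^{o(n)}\prod_i\erf(\sqrt\lambda\,a_i/2)\le e^{o(n)}\erf(\sqrt\lambda/2)^n .
$$
The last step holds because $\erf(e^x)$ is the distribution function of a log-concave density, and so is log-concave. Since $\erf(\sqrt{\pi e}/2)=0.961\ldots$, we get $N(P,Q)\ge1.03^n$ for large $n$.\bsq

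\medskip
\noindent{\bf Remarks.}
(i) The term $N$ in Theorem~\ref{main} is clearly needed, as long thin bricks show. The term $r$ is needed too, and the word ``algebraic'' cannot be removed from (a).

To see this, take a centrally symmetric $2m$-gon $\Pi$ with the same edge normals as the regular one, whose $m$ widths $w_i$ are close to $1$ and algebraically independent. Let $P:=\Pi\times[0,1]^{n-2}$, and let $Q$ be a cube of the same volume. Then $N$ is bounded independently of $m$. The side lengths $\ell_i$ of $\Pi$ are obtained from the $w_i$ by an invertible circulant matrix with algebraic entries. The other facet areas of $P$ and $Q$ are homogeneous in the $w_i$ of degrees $2$ and $2-2/n$. So all these areas are linearly independent over $\QQ$.

Suppose that $P$ is $\Gamma$-equivalent to a copy of $Q$. For any $\Gamma$-orbit of oriented hyperplanes, the total signed area of the facets lying in them is an invariant. Hence, for each of the two facets of area $\ell_i$, some element of $\Gamma$ carries its outwardly oriented hyperplane to that of one of the two, with the orientation reversed. The translation part of such an element determines either $w_i$ or the position of the hyperplane. It follows that every $w_i$ is algebraic over the field generated by the entries of $\Gamma$, and so $r\ge m/(n^2+n)$. If the $w_i$ are replaced by nearby rational numbers, $k$ becomes bounded independently of $m$.

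\smallskip
(ii) Steps (i)--(v) of the proof of Theorem~\ref{main} are valid for $n=2$. So the theorem holds in the plane if disconnected pieces are allowed. By \cite{KKU}, it fails there for polygonal pieces in the usual sense.

\medskip
Theorem~\ref{gens} does not cover all equidissectable pairs, because we have no bound on the number of rotations they require. We leave this as a question. Is $r(P,Q)$ bounded by an absolute constant for polyhedra in $\RR^3$ with algebraic vertices, equal volumes and equal Dehn invariants? If so, Sydler's theorem~\cite{Syd} would hold for convex polyhedra of this kind with $O(N(P,Q))$ pieces.

\end{document}
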